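\documentclass[10pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\Sp{\operatorname{Sp}}
\def\Hom{\operatorname{Hom}}
\def\Z{\mathbf{Z}}
\def\M{\mathcal{M}}
\def\hM{\hat{\mathcal{M}}}
\def\I{\mathcal{I}}
\def\rH{\tilde{H}}

\begin{document}
\title{The abelianization of the symmetric mapping class group of a regular cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an unbranched regular cover of a surface of genus $g$ with finite deck group $G$. We show that mapping tori identify the abelianization of the symmetric mapping class group of $p$ with the complex bordism group $\Omega_3^U(BG)$, once $g$ exceeds an explicit bound. If $G$ is abelian with $d$ generators, the bound is $g\ge d+3$, and this is optimal. If $G$ is nilpotent, $g\ge d+6$ suffices. We also remove the hypothesis $4\nmid L$ from Putman's description of the abelianization of the level $L$ mapping class group of a surface with one boundary component.
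\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma_{g,r}$ be a compact connected oriented surface of genus $g\ge2$ with $r=0$ or $1$ boundary components. We write $\M_{g,r}$ for its mapping class group, $\iota:\M_{g,r}\to\Sp(2g;\Z)$ for the action on homology, and $\I_{g,r}$ for the kernel of $\iota$. The reduction of $\iota$ modulo $L$ has kernel $\M_{g,r}[L]$, and we put $\Gamma_g[L]=\iota(\M_{g,r}[L])$. All homology and cohomology groups have integral coefficients unless others are indicated.

Let $p$ be a connected unbranched regular cover of $\Sigma_g$ with finite deck group $G$. We use the same letter for its restriction to $\Sigma_{g,1}$. The diffeomorphisms of the covering surface which commute with $G$ define the symmetric mapping class group $\hM_{(g,r)}(p)$ of Birman and Hilden \cite{BH}. It projects onto a finite index subgroup $\M_{g,r}(p)$ of $\M_{g,r}$. Put $\Gamma_g(p)=\iota(\M_{g,1}(p))$.

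The abelianization of $\hM_{(g,r)}(p)$ is known when $G$ has prime order. Double covers were treated by Sato \cite{Sato1}, using theta constants. Odd primes were treated recently by Zhong \cite{Zhong}, using Morita's crossed homomorphism and the Prym representation. Both papers also compute $H_1(\M_g(p))$.

\begin{theorem}[Sato, Zhong]\label{thm:known}
Let $g\ge4$, and let $G$ have prime order $n$. Then $H_1(\hM_{(g,r)}(p))$ is $\Z/4$ if $n=2$, and $\Z/n\oplus\Z/n$ if $n$ is odd.
\end{theorem}

In this paper we allow $G$ to be any finite group. The mapping torus of a symmetric mapping class is a stably complex $3$-manifold with a free action of $G$. This defines a homomorphism
\[
\beta:H_1(\hM_{(g,r)}(p))\to\Omega_3^U(BG).
\]
Let $d(G)$ be the least number of generators of $G$. For solvable $G$, let $\lambda(G)\le\log_2|G|$ be the least length of a subnormal series with cyclic factors. We say that $p$ has \emph{$k$ trivial handles} if it is trivial over a subsurface diffeomorphic to $\Sigma_{k,1}$. Our main result is the following.

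\begin{theorem}\label{thm:main}
For $r=0,1$, the homomorphism $\beta$ is an isomorphism
\[
H_1(\hM_{(g,r)}(p))\cong\Omega_3^U(BG)
\]
in each of the following cases.
\begin{enumerate}
\item $G$ is abelian and $p$ has three trivial handles. This holds if $g\ge d(G)+3$.
\item $G$ has prime power order and $g\ge d(G)+4$.
\item $G$ is nilpotent and $g\ge d(G)+6$.
\item $G$ is solvable and $g\ge\lambda(G)+6$.
\item $G$ is arbitrary and $g\ge3|G|+4$.
\end{enumerate}
In these cases $H_1(\M_g(p))$ is the quotient of $\Omega_3^U(BG)$ by the classes of the maps $\Sigma_g\times S^1\to BG$ given by $p$ on $\Sigma_g$ and by a central element of $G$ on $S^1$.

For every nontrivial $2$-group $G$ there is a cover with $g=d(G)+2$ and two trivial handles for which $\beta$ is not injective.
\end{theorem}

The group $\Omega_3^U(BG)$ is an extension of $H_3(G)$ by $H_1(G)$. Its character group is the multiplicative group $1+H^2(G)+H^4(G)$ (Proposition \ref{prop:bordism}). Thus the difference between the two cases of Theorem \ref{thm:known} comes from the identity $(1+x)^n=1+\binom n2x^2$ in this group. For abelian covers the result reads as follows, where parentheses denote greatest common divisors.

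\begin{theorem}\label{thm:abelian}
Let $G=\bigoplus_i\Z/n_i$, and suppose that $p$ has three trivial handles. Put $C(n)=\Z/n\oplus\Z/n$ for odd $n$, and $C(n)=\Z/2n\oplus\Z/\frac n2$ for even $n$. Then
\begin{gather*}
H_1(\hM_{(g,r)}(p))\cong\bigoplus_iC(n_i)\oplus\bigoplus_{i<j}\Z/(n_i,n_j)\oplus\bigoplus_{i<j<k}\Z/(n_i,n_j,n_k),\\
H_1(\Gamma_g(p))\cong\bigoplus_i\Z/n_i\oplus\bigoplus_{i<j}\Z/(n_i,n_j).
\end{gather*}
If $G=\Z/n$, $g\ge4$ and $m=(n,g-1)$, then
\[
H_1(\M_g(p))\cong
\begin{cases}
\Z/2n\oplus\Z/\frac m2&\text{if $n$ is even and $n/m$ is odd},\\
\Z/n\oplus\Z/m&\text{otherwise}.
\end{cases}
\]
\end{theorem}

We rely on two earlier results about large genus. Galatius and Randal-Williams described the homology in the limit $g\to\infty$ by an infinite loop space, first for cyclic $G$ \cite{GR1} and then in general \cite{GR2}. Putman \cite[Theorems A and C]{Put2} proved homological stability. For $H_1$ his range is $g\ge3d(G)+4$ if $G$ is abelian, and $g\ge3|G|+4$ in general. Case (5) follows from these results and a short calculation in homotopy theory. Cases (1)--(4) require new stability theorems, which occupy most of the paper. We do not know whether $g\ge d(G)+3$ suffices for every finite group. For $2$-groups only the genus $d(G)+3$ remains undecided.

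The group $\M_{g,1}[L]$ is the symmetric mapping class group of the mod $L$ homology cover, which has no trivial handle. Its abelianization is the subject of a problem of Farb \cite[Problem 5.23]{Farb}. It was described for $L=2$ and odd $L$ by Sato \cite{Sato2}, for odd $L$ also by Perron and Putman, and for $4\nmid L$ by Putman \cite{Put1}. At the end of the paper we extend Putman's exact sequence to the remaining levels (Proposition \ref{prop:level}).

Section \ref{sec:def} collects the basic properties of symmetric mapping class groups. In Section \ref{sec:upper} we bound the order of the abelianization for abelian covers. In Section \ref{sec:stab} we prove stability for solvable covers. In Section \ref{sec:beta} we construct $\beta$ and prove the theorems.

\section{The symmetric mapping class group}\label{sec:def}

This section reduces the problem to a stabilizer in $\M_{g,1}$, and introduces the operation of adding trivial handles.

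\subsection{Definition and monodromy}

Regard $\Sigma_{g,1}$ as the complement of a disk in $\Sigma_g$. Choose a base point on its boundary and a point above it. Let $\mu:\pi_1(\Sigma_{g,1})\to G$ be the monodromy of $p$.

\begin{definition}
The group $\hM_{(g,r)}(p)$ is $\pi_0$ of the group of orientation preserving diffeomorphisms of $p^{-1}(\Sigma_{g,r})$ which commute with $G$ and are the identity on the boundary. The image of the projection $P:\hM_{(g,r)}(p)\to\M_{g,r}$ is $\M_{g,r}(p)$.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For $r=1$, $P$ is an isomorphism onto $\M_{g,1}(p)=\{f\mid\mu f_*=\mu\}$.
\item For $r=0$, the kernel of $P$ consists of the classes of the central deck transformations.
\item Extension by the identity is a surjection $\hM_{(g,1)}(p)\to\hM_{(g)}(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow by lifting diffeomorphisms and isotopies. For the third, isotope a given equivariant diffeomorphism so that its projection is the identity on the disk. It then moves the chosen point within its fiber. Join the two points by a path in the cover, and drag the disk along the projection of this path. After the lifted isotopy, the diffeomorphism fixes the chosen point. By equivariance it fixes the whole preimage of the disk.
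\end{proof}

\subsection{Trivial handles}

\begin{lemma}\label{lem:handles}
A homomorphism from $\pi_1(\Sigma_{h,1})$ to an abelian group with $d\le h$ generators vanishes on a subsurface diffeomorphic to $\Sigma_{h-d,1}$.
\end{lemma}

\begin{proof}
By induction we may assume that the target is cyclic. The homomorphism is then the reduction of the intersection number with a multiple of a nonseparating simple closed curve. Take the complement of a genus one subsurface containing this curve.
\end{proof}

Glue a surface of genus $k$ with two boundary components to $\Sigma_{g,1}$, and extend $p$ trivially over it. We call the resulting cover $p^{(k)}$. Extension by the identity gives
\[
s_k:H_1(\M_{g,1}(p))\to H_1(\M_{g+k,1}(p^{(k)})).
\]
We will often use that $\M_{3,1}$, and hence $\Sp(6;\Z)$, is perfect \cite{Harer}.

\section{An upper bound for the order of $H_1(\M_{g,1}(p))$}\label{sec:upper}

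In this section $G=\bigoplus_i\Z/n_i$ is abelian, and $p$ is trivial over a subsurface $F\cong\Sigma_{3,1}$. Following Sato \cite{Sato1}, we estimate the two ends of the exact sequence
\begin{equation}\label{eq:five}
H_1(\I_{g,1})\to H_1(\M_{g,1}(p))\to H_1(\Gamma_g(p))\to0.
\end{equation}

Put $H=H_1(\Sigma_{g,1})$, and regard $\mu$ as a surjection $H\to G$. Then
\[
\Gamma_g(p)=\{\sigma\in\Sp(H)\mid\mu\sigma=\mu\}.
\]
Let $V=H_1(F)$, with symplectic basis $e_1,f_1,e_2,f_2,e_3,f_3$. Write $H=H_0\oplus V$ with $H_0=V^\perp$, and put $K_0=H_0\cap\ker\mu$. Thus $H_0/K_0=G$ and $\Sp(V)\subset\Gamma_g(p)$.

For $v\in H$, and for $u,x\in H$ with $u\cdot x=0$, put
\[
T_v(y)=y+(y\cdot v)v,\qquad E(u,x)(y)=y+(y\cdot u)x+(y\cdot x)u.
\]
When the vectors involved are pairwise orthogonal, these maps commute, $E$ is bilinear, and
\begin{equation}\label{eq:square}
T_{u+x}^n=T_u^nT_x^nE(u,nx).
\end{equation}

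\subsection{The first homology group $H_1(\Gamma_g(p))$}

\begin{lemma}\label{lem:gen}
The group $\Gamma_g(p)$ is generated by the elements $T_v^n$ with $n\mu(v)=0$.
\end{lemma}

\begin{proof}
Let $M$ be the exponent of $G$. By Mennicke's theorem \cite{Men}, $\Gamma_g[M]$ is generated by the $T_v^M$ with $v$ primitive. So we may work modulo $M$. By the Chinese remainder theorem, applied to the exponents $n$, we may treat one prime at a time. Assume therefore that $M$ is a power of a prime $\ell$. Let $U_j\subset H/\ell H$ be the image of $\{v\mid\ell^j\mu(v)=0\}$. We use the following fact of linear algebra.

\smallskip
$(*)$ If an endomorphism $X$ of $H/\ell H$ has image in a subspace $U$, and $Xx\cdot y$ is symmetric in $x,y$, then $X$ is a linear combination of the maps $x\mapsto(x\cdot v)v$ with $v\in U$.
\smallskip

Indeed, $X$ corresponds to a symmetric tensor in $U\otimes U$, and the tensors $v\otimes v$ span these.

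Let $\sigma\in\Gamma_g(p)$, and first reduce modulo $\ell$. The image of $\sigma-1$ lies in $U_0$, so $\sigma$ preserves $U_0$ and is the identity on $U_0^\perp$. Write $U_0=R\oplus W$ with $R$ the radical. Transvections generate $\Sp(W)$, so we may assume that $\sigma$ is the identity on $U_0/R$. By \eqref{eq:square}, the maps $E(u,w)$ with $u\in R$ and $w\in W$ are products of transvections along $U_0$. Multiplying by them, we make $\sigma$ the identity on $U_0+U_0^\perp=R^\perp$. Now $(*)$ applies to $X=\sigma-1$ and $U=R$. Thus we may assume that $\sigma\equiv1$ modulo $\ell$.

Suppose next that $\sigma=1+\ell^jX$ with $j\ge1$. The reduction of $X$ satisfies $(*)$ with $U=U_j$. Multiplying by powers of elements $T_v^{\ell^j}$ with $\ell^j\mu(v)=0$, we obtain $\sigma\equiv1$ modulo $\ell^{j+1}$. Induction on $j$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:sp}
If $n\mu(v)=0$, the class $t(\mu(v),n)$ of $T_v^n$ in $H_1(\Gamma_g(p))$ depends only on $\mu(v)$ and $n$. Moreover, $H_1(\Gamma_g(p))$ is a quotient of $\bigoplus_i\Z/n_i\oplus\bigoplus_{i<j}\Z/(n_i,n_j)$.
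\end{proposition}

\begin{proof}
The classes of the elements of $\Sp(V)$ vanish. Let $x\in K_0$. The elements $E(u,x)$ with $u\in V$ primitive are conjugate under $\Sp(V)$, and $E(e_1+e_2,x)=E(e_1,x)E(e_2,x)$. Hence $[E(u,x)]=0$ for all $u\in V$.

By \eqref{eq:square}, the class $[T_v^n]$ therefore depends only on the component $v_0\in H_0$ of $v$. For $x\in K_0$, the element $E(f_1,x)\in\Gamma_g(p)$ carries $v_0+e_1$ to a vector with component $v_0+x$. This proves the first assertion. In particular $t(0,n)=0$.

Any three elements $a,b,c\in G$ have pairwise orthogonal lifts to $H$. To see this, take lifts in $H_0$, and add to them $e_1$, $e_2+k_1f_1$ and $k_2f_1+k_3f_2$ for suitable integers $k_i$. If $a,b,c$ are killed by $n$, then \eqref{eq:square} shows that $t=t(\,\cdot\,,n)$ satisfies
\[
t(a+b+c)=t(a+b)+t(a+c)+t(b+c)-t(a)-t(b)-t(c).
\]
Let $a_i$ generate $\Z/n_i$. By this relation and Lemma \ref{lem:gen}, $H_1(\Gamma_g(p))$ is generated by the classes $t(xa_i,n)$ and $t(xa_i+ya_j,n)$ with $n_i\mid nx$ and $n_j\mid ny$.

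For each pair $i<j$ fix orthogonal lifts $u,u'$ of $a_i,a_j$. Then
\[
T_{xu+yu'}^n=T_u^{nx^2}\,T_{u'}^{ny^2}\,E(u,u')^{nxy},
\]
and $nxy$ is divisible by the least common multiple $l$ of $n_i$ and $n_j$. So the classes $\tau_i=t(a_i,n_i)$ and $\tau_{ij}=[E(u,u')^l]$ generate. Finally,
\[
n_i\tau_i=[T_{n_iu}]=t(0,1)=0,\qquad(n_i,n_j)\tau_{ij}=[E(n_iu,n_ju')]=0.
\]
The last equality follows from \eqref{eq:square} and $t(0,1)=0$.
\end{proof}

\subsection{The image of $H_1(\I_{g,1})$}\label{sub:torelli}

Consider the commutative $\Z/2$-algebra generated by symbols $\bar x$, for $x\in H$, with the relations $\bar x^2=\bar x$ and $\overline{x+y}=\bar x+\bar y+x\cdot y$. Let $B^k$ be its subspace of polynomials of degree at most $k$. Then $B^3/B^2\cong\Lambda^3H\otimes\Z/2$.

Johnson \cite{Joh} proved that, for $g\ge3$, $H_1(\I_{g,1})$ is the fiber product of $B^3$ and $\Lambda^3H$ over this group. The identification is equivariant, and is compatible with inclusions of surfaces with one boundary component. Thus $B^2$ is a subgroup of $H_1(\I_{g,1})$ with quotient $\Lambda^3H$. We write $[x,y,z]=(\bar x\bar y\bar z,\,x\wedge y\wedge z)$.

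\begin{lemma}\label{lem:torelli}
The map $H_1(\I_{g,1})\to H_1(\M_{g,1}(p))$ factors through $\Lambda^3H$. The elements $y\wedge e_1\wedge f_1$ with $y\in H_0$ give a subgroup $Q$ of the image which is a quotient of $H_0/K_0$. Modulo $Q$, the image is a quotient of $\Lambda^3(H_0/K_0)$, through the map induced by $\Lambda^3H_0\subset\Lambda^3H$.
\end{lemma}

\begin{proof}
We write $\equiv$ for equality in $H_1(\M_{g,1}(p))$. The map is invariant under $\Gamma_g(p)$, and it kills the image of the Torelli group of $F$.

Suppose that $y,z$ are orthogonal to two of the three planes $\langle e_i,f_i\rangle$, say the first two. The elements $[u,y,z]$, for $u$ primitive in the sum of these planes, are all equivalent. The identities
\begin{align*}
[e_1+e_2,y,z]&=[e_1,y,z]+[e_2,y,z],\\
[e_1+f_1,y,z]&=[e_1,y,z]+[f_1,y,z]+(\bar y\bar z,0)
\end{align*}
then give $[u,y,z]\equiv0$ and $(\bar y\bar z,0)\equiv0$.

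The group $B^2$ is spanned by $1$ and the products $\bar y\bar z$ of elements, possibly equal, of a basis adapted to $H_0\oplus V$. Each of these either has just been treated or comes from $F$. So $B^2\equiv0$, and the map factors through $\Lambda^3H$.

It also kills $\Lambda^3V$ and $V\wedge\Lambda^2H_0$. It kills the products of an element of $H_0$ with basis vectors from two different planes of $V$. As $\Sp(V)$ permutes the planes, the image is generated by $Q$ and $\Lambda^3H_0$.

Let $x\in K_0$ and $y,z\in H_0$. Applying $E(e_2,x)$ to $f_2\wedge e_1\wedge f_1$ gives $x\wedge e_1\wedge f_1\equiv0$. Applying $E(e_1,x)$ to $f_1\wedge y\wedge z$ gives
\[
f_1\wedge y\wedge z\equiv(f_1-x)\wedge\bigl(y+(y\cdot x)e_1\bigr)\wedge\bigl(z+(z\cdot x)e_1\bigr).
\]
Hence the image of $x\wedge y\wedge z$ lies in $Q$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $|H_1(\M_{g,1}(p))|\le|G|\,|H_3(G)|$, and $s_k$ is surjective for every $k$. If equality holds, then $H_1(\Gamma_g(p))$ is the whole group displayed in Proposition \ref{prop:sp}.
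\end{proposition}

\begin{proof}
The K\"unneth formula gives
\[
H_3(G)\cong\bigoplus_i\Z/n_i\oplus\bigoplus_{i<j}\Z/(n_i,n_j)\oplus\Lambda^3G.
\]
So the inequality and the last assertion follow from \eqref{eq:five}, Proposition \ref{prop:sp} and Lemma \ref{lem:torelli}.

Now apply these two results to $p^{(k)}$, with the same subsurface $F$. They give generators of both ends of \eqref{eq:five} in terms of arbitrary lifts of elements of $G$. The lifts can be taken in the original lattice $H_0$. Hence $s_k$ is onto.
\end{proof}

\section{Stability of $H_1(\M_{g,1}(p))$ for solvable covers}\label{sec:stab}

We use Putman's complex of handles on which the cover is trivial \cite{Put2}. To show that it is highly acyclic, we descend a subnormal series of $G$ one factor at a time. Each cyclic factor costs at most one unit of genus, and the factors inside the Frattini subgroup $\Phi(G)$ of a nilpotent group cost nothing.

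\subsection{The complex of handles}

Let $S$ be a compact connected oriented surface with any positive number of boundary components. Let $I\subset\partial S$ be a nonempty finite union of disjoint open intervals. We assume that $S$ carries a principal $G$-bundle with a section over $I$. We call $S$ \emph{full} if the monodromy of the bundle is surjective.

Attach an arc, the tether, to the boundary of $\Sigma_{1,1}$. A \emph{handle} is an isotopy class of orientation preserving embeddings of this space in $S$ such that the free end of the tether, the foot, lies in $I$. The foot may move in $I$ during an isotopy. The section at the foot determines a homomorphism from the fundamental group of a handle to $G$. If its image lies in a subgroup $N$, we speak of an \emph{$N$-handle}.

Let $X(S,I;N)$ be the complex whose simplices are the sets of $N$-handles with disjoint representatives. For a simplex $\sigma$, let $S_\sigma$ be the complement of a regular neighborhood of $\sigma$. Its genus is smaller by $\dim\sigma+1$. As usual, we identify the handles disjoint from $\sigma$ with the handles of $S_\sigma$.

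A complex is \emph{$m$-acyclic} if $\rH_i=0$ for all $i\le m$. Thus $(-1)$-acyclic means nonempty, and the condition is vacuous for $m<-1$.

\begin{definition}
Let $\kappa=2$ or $3$. A subgroup $N$ has \emph{range $(\delta,\kappa)$} if $X(S,I;N)$ is $m$-acyclic whenever $m\ge-1$ and $S$ has genus at least $\delta+\kappa(m+1)+1$. If this is required only for full $S$, we say that $N$ has this range \emph{on full surfaces}.
\end{definition}

For $S$ of genus $g$, the complex $X(S,I;G)$ of all handles is $\frac{g-3}2$-connected \cite[Theorem D]{Put2}; see also \cite{HV}. So $G$ itself has range $(0,\kappa)$.

We need two lemmas. The first is a homological form of the nerve theorem of Mirzaii and van der Kallen \cite{MK}.

\begin{lemma}\label{lem:nerve}
Let $D$ be a subcomplex of a join $Y*Z$ which contains $Y$ and $Z$. For simplices $\sigma$ of $Y$ and $\tau$ of $Z$, put $Y_\tau=\{\sigma\mid\sigma*\tau\in D\}$ and $Z_\sigma=\{\tau\mid\sigma*\tau\in D\}$. Suppose that
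\begin{enumerate}
\item $Z$ is $m$-acyclic,
\item each $Z_\sigma$ is $(m-1-\dim\sigma)$-acyclic,
\item $Y_\tau$ is $(m-\dim\tau)$-acyclic whenever $\dim\tau\ge1$.
\end{enumerate}
Then $\rH_m(Y)$ is generated by the images of the groups $\rH_m(Y_v)$, where $v$ runs over the vertices of $Z$.
\end{lemma}

\begin{proof}
Build $D$ from $Z$ in order of increasing $\dim\sigma$. The successive quotients are wedges of $(\dim\sigma+1)$-fold suspensions of the $Z_\sigma$, so they are $m$-acyclic. Hence $\rH_m(D)=0$, and $H_{m+1}(D,Y)\to\rH_m(Y)$ is onto.

Next build $D$ from $Y$ in order of increasing $\dim\tau$. The quotients with $\dim\tau\ge1$ are $(m+1)$-acyclic. So $H_{m+1}(D,Y)$ is a quotient of $\bigoplus_v\rH_m(Y_v)$.
\end{proof}

The second lemma uses a surgery argument of the kind found in \cite{HV}.

\begin{lemma}\label{lem:cone}
Let $N$ be normal in $G$, and let $S$ have genus $g$. Let $a\subset S$ be a nonseparating simple closed curve with monodromy in $N$, and let $S_a$ be the cut surface. Suppose that $\pi_1(S_a)$ and $\pi_1(S)$ have the same image in $G/N$. Suppose also that $X(S',I';N)$ is $(m-1)$-acyclic for all subsurfaces $S'$ of genus $g-2$ with this same image, and all $I'$. Then
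\[
\rH_m(X(S_a,I;N))\to\rH_m(X(S,I;N))
\]
is zero.
\end{lemma}

\begin{proof}
We may replace $G$ by $G/N$ and assume that $N=1$. Let $a^\pm$ be the two new boundary components of $S_a$. Take a point $y\in\partial S$ just beyond an end of $I$. Choose arcs $t^\pm$ in $S_a$ from $y$ to $a^\pm$ which meet only at $y$ and close up to a loop $b$ in $S$.

The bundle extends over disks capping $a^\pm$. Dragging the disk at $a^+$ around a loop gives a new pair of such arcs, and multiplies the monodromy of $b$ by that of the loop. By the assumption on $\pi_1(S_a)$, we can thus make the monodromy of $b$ trivial. A neighborhood of $a\cup b$, with its foot moved from $y$ into $I$, is then a vertex $U_0$ of $X(S,I;1)$. This settles the case $m=-1$.

For $m\ge0$, consider a reduced $m$-cycle $z$ on a finite complex mapping simplicially to $X(S_a,I;1)$. Represent the handles at its vertices by ribbon graphs, so that adjacent vertices have disjoint graphs. This can be done simultaneously by putting in minimal position the arcs which cut off the handles. We take the graphs in general position with respect to $t^\pm$, and use induction on the total number of their intersections with $t^+\cup t^-$. If there are none, $z$ lies in the link of $U_0$ and bounds.

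Otherwise suppose that $t^+$ meets one of the graphs. Let $U$ be the graph through the intersection point nearest to $a^+$, and let $t_0\subset t^+$ be the arc from this point to $a^+$. Push the strand of $U$ along $t_0$ and across $a^+$. The new graph $U'$ has fewer intersections with $t^+\cup t^-$. It is again a $1$-handle, because $a$ has trivial monodromy.

Write $z=U*w+z'$, where $z'$ does not involve the vertex $U$ and $w$ is a reduced $(m-1)$-cycle in its link. The graphs of $w$ lie in the complement $S'$ of a neighborhood of $U\cup t_0\cup a$. This surface is connected, has genus $g-2$, and has the same monodromy group as $S$. So $w$ bounds a chain $c$ of $1$-handles of $S'$. Both $U$ and $U'$ are disjoint from $S'$. Up to sign, the boundary of $(U-U')*c$ is therefore $z-(U'*w+z')$. The induction hypothesis applies to $U'*w+z'$.
\end{proof}

\subsection{Descent along a series of subgroups}

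\begin{proposition}\label{prop:descent}
Let $N'$ be normal in a subgroup $N$ of $G$, with $N/N'$ cyclic.
\begin{enumerate}
\item If $N$ has range $(\delta,3)$, then $N'$ has range $(\delta+1,3)$.
\item Suppose that $N,N'$ are normal in $G$ and $|N/N'|$ is prime. If $N$ has range $(\delta,\kappa)$, then $N'$ has range $(\delta+1,\kappa)$.
\item Suppose that $N,N'$ are normal in $G$ and $N\subset\Phi(G)$. If $N$ has range $(\delta,\kappa)$ on full surfaces, then so has $N'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $(\delta',\kappa)$ for the range asserted for $N'$. We use induction on $m\ge-1$. Let $S$ have genus $g\ge\delta'+\kappa(m+1)+1$. In case (3), $S$ is full, and it stays full when $N$-handles are removed, since $N\subset\Phi(G)$.

Choose an interval $J\subset\partial S$ immediately beyond an end of $I$, and extend the section along the boundary over $J$. We apply Lemma \ref{lem:nerve} to $Y=X(S,I;N')$ and $Z=X(S,J;N)$, where $\sigma*\tau\in D$ if $\sigma$ and $\tau$ can be made disjoint. Then $Y_\tau=X(S_\tau,I;N')$ and $Z_\sigma=X(S_\sigma,J;N)$. By the assumption on $N$ and the induction hypothesis, the conditions of the lemma hold provided that
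\begin{equation}\label{eq:ineq}
g\ge\delta+\kappa(m+1)+1\quad\text{and}\quad g\ge\delta'+\kappa m+3.
\end{equation}
Here the second inequality is condition (3) of the lemma for $\dim\tau=1$, which implies it for larger $\dim\tau$. Both inequalities hold. It therefore suffices to show that
\begin{equation}\label{eq:link}
\rH_m(X(S_T,I;N'))\to\rH_m(X(S,I;N'))
\end{equation}
is zero for each $N$-handle $T$ with foot in $J$.

In case (1), the inequalities \eqref{eq:ineq} hold also with $g-1$ in place of $g$. So we can repeat the argument on $S_T$, using the part of $J$ between $I$ and the foot of $T$. The source of \eqref{eq:link} is thus generated by classes from the complexes $X(S_{\{T,T'\}},I;N')$, where $T'$ is a second $N$-handle. A neighborhood of $T$, $T'$ and the segment of $J$ between their feet has genus two, and its monodromy lies in $N$. By Lemma \ref{lem:handles} for the group $N/N'$, it contains an $N'$-handle. Move the foot of this handle into $I$. It is then joined to every simplex of $X(S_{\{T,T'\}},I;N')$. So \eqref{eq:link} is zero.

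In cases (2) and (3), $T$ contains a nonseparating curve $a$ with monodromy in $N'$, because $N/N'$ is cyclic. Suppose that $\pi_1(S_T)$ and $\pi_1(S)$ have the same image in $G/N'$. This is automatic in case (3). We have $S_T\subset S_a$ and $g-2\ge\delta'+\kappa m+1$. So Lemma \ref{lem:cone} and the induction hypothesis show that \eqref{eq:link} is zero.

There remains case (2) with different images. The image of $\pi_1(S_T)$ then does not contain $N/N'$, and so meets it trivially. Hence $X(S_T,I;N')=X(S_T,I;N)$. This complex is $m$-acyclic, since $g-1\ge\delta+\kappa(m+1)+1$.
\end{proof}

\begin{proposition}\label{prop:stable}
In cases (2), (3) and (4) of Theorem \ref{thm:main}, $s_k$ is an isomorphism for every $k$.
\end{proposition}

\begin{proof}
We first check that the trivial subgroup has a range $(\delta,\kappa)$ on full surfaces with $g\ge\delta+2\kappa$. If $G$ is solvable, Proposition \ref{prop:descent}(1) gives the range $(\lambda(G),3)$. If $G$ is nilpotent, then $G/\Phi(G)$ is abelian with $d(G)$ generators, so $\Phi(G)$ has range $(d(G),3)$. If $G$ has prime power order, part (2) improves this to $(d(G),2)$. The chief factors of a nilpotent group are cyclic, so part (3) passes from $\Phi(G)$ to $1$ without loss.

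It is enough to treat $k=1$. The rest of the proof is the standard stability argument. Let $S=\Sigma_{g+1,1}$ carry the cover $p^{(1)}$, and let $I$ be a single interval. The group $\M=\M_{g+1,1}(p^{(1)})$ acts on $X=X(S,I;1)$, which is $1$-acyclic. The action preserves the order of the feet of a simplex along $I$. The stabilizer of the added handle is $\M_{g,1}(p)$.

Two adjacent vertices lie in a genus two subsurface which meets $\partial S$ in an interval and over which the cover is trivial. A mapping class of this subsurface carries one vertex to the other. It belongs to $\M$, and it commutes with the stabilizer of the edge. Since $X$ is connected, $\M$ is transitive on vertices.

After one or two $1$-handles are removed, the surface is still full and has genus at least $\delta+\kappa+1$. Its complex of $1$-handles is therefore connected. Applying the same argument to the handles of a simplex from left to right, we see that $\M$ is transitive on edges and on $2$-simplices.

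The equivariant homology spectral sequence of $X$ converges to $H_1(\M)$ in degree one. Its bottom row begins $\Z\xleftarrow{0}\Z\xleftarrow{1}\Z$, so $E^2_{1,0}=E^2_{2,0}=0$. The differential $E^1_{1,1}\to E^1_{0,1}$ is zero, by the commutation property above. Hence $H_1(\M)=E^1_{0,1}=H_1(\M_{g,1}(p))$.
\end{proof}

\section{An isomorphism $H_1(\hM_{(g,r)}(p))\to\Omega_3^U(BG)$}\label{sec:beta}

In this section $G$ is any finite group. We compute the bordism group, construct $\beta$, and combine the preceding results.

\subsection{The group $\Omega_3^U(BG)$}

Let $U(G)$ be the group of expressions $1+x+y$, with $x\in H^2(G)$ and $y\in H^4(G)$, under the product
\[
(1+x+y)(1+x'+y')=1+(x+x')+(y+y'+xx').
\]

\begin{proposition}\label{prop:bordism}
We have $\Hom(\Omega_3^U(BG),\mathbf Q/\Z)\cong U(G)$. There is an exact sequence
\begin{equation}\label{eq:ext}
0\to H_1(G)\to\Omega_3^U(BG)\to H_3(G)\to0,
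\end{equation}
whose first map sends a loop to its product with $\mathbf{CP}^1$.
\end{proposition}

\begin{proof}
Let $KU[i,j]$ be the truncation of the $K$-theory spectrum with homotopy in degrees $i$ to $j$. The Todd orientation $MU\to KU[0,2]$ is an isomorphism on $\pi_i$ for $i\le3$. So $\Omega_3^U(BG)$ is the reduced $KU[0,2]$-homology of $BG$ in degree three.

The spectrum $KU$ is its own Anderson dual \cite{And}, so the dual of $KU[0,2]$ is $KU[-2,0]$. All reduced homology groups of $BG$ involved are finite. By the universal coefficient sequence and Bott periodicity, the character group of $\Omega_3^U(BG)$ is therefore $[BG,\Omega^\infty KU[2,4]]$.

The space $\Omega^\infty KU[2,4]$ is the fourth Postnikov section of $BU$. The classes $c_1,c_2$ identify it with $K(\Z,2)\times K(\Z,4)$, and its addition is given by the Whitney formula. This proves the first statement.

In particular, $\Omega_3^U(BG)$ has order $|H^2(G)||H^4(G)|=|H_1(G)||H_3(G)|$. The Atiyah--Hirzebruch spectral sequence gives \eqref{eq:ext} except for injectivity, and this follows from the order.
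\end{proof}

Let $MTSO(2)$ be the Thom spectrum of the negative of the universal oriented plane bundle. Regarding this bundle as a complex line gives a map $\Sigma^2MTSO(2)\to MU$.

\begin{lemma}\label{lem:thom}
The induced map $\pi_1(MTSO(2)\wedge BG_+)\to\Omega_3^U(BG)$ is an isomorphism.
\end{lemma}

\begin{proof}
The underlying map $\mathbf{CP}^\infty\to BU$ is a homology isomorphism in degrees at most three. So the cofiber of $\Sigma^2MTSO(2)\to MU$ is $3$-connected, and its smash product with $BG$ is $4$-connected. This proves the assertion for the reduced groups. The remaining summands are $\Omega_3^U=0$ and $\pi_1MTSO(2)$. The latter is the stable value of $H_1(\M_{g,1})$ by the Madsen--Weiss theorem, so it also vanishes.
\end{proof}

\subsection{Definition of the homomorphism $\beta$}

Bordism classes of mapping tori were used by Heap \cite{Heap} for the Johnson filtration and by Sato \cite{Sato2} for level two, with oriented and spin structures. Here we use complex structures.

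Let $\hat f\in\hM_{(g)}(p)$ have projection $f$. The mapping torus of $\hat f$ is a principal $G$-bundle over the mapping torus $M_f$ of $f$. The tangent bundle of $M_f$ is the sum of a trivial line and the vertical tangent bundle, which is a complex line bundle. We obtain a class
\[
\beta(\hat f)=[M_f\to BG]\in\Omega_3^U(BG).
\]
The bundle over a pair of pants with monodromies $\hat f$, $\hat f'$ and $(\hat f\hat f')^{-1}$ shows that $\beta$ is a homomorphism. There is no ambiguity along the boundary, since an oriented circle has a unique stable complex structure. For $r=1$ we compose with the map of Lemma \ref{lem:basic}(3).

\begin{proposition}\label{prop:limit}
The maps $\beta$ are compatible with the maps $s_k$, and induce an isomorphism
\[
\varinjlim_kH_1(\M_{g+k,1}(p^{(k)}))\cong\Omega_3^U(BG).
\]
\end{proposition}

\begin{proof}
We use \cite[Theorem 1.5]{GR2} in dimension two, for the tangential structure $BSO(2)\times BG\to BO(2)$. Let $\mathcal N$ be the moduli space of compact connected oriented surfaces with boundary $S^1$, equipped with a map to $BG$ which is constant on the boundary and surjective on $\pi_1$. Let $\mathcal N_\infty$ be its homotopy colimit under gluing on two-holed tori with constant maps. The theorem says that the Pontrjagin--Thom map
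\[
\mathcal N_\infty\to\Omega^\infty(MTSO(2)\wedge BG_+)
\]
is a homology equivalence.

The components of the diffeomorphism group of $\Sigma_{g,1}$ relative to the boundary are contractible. So are those of the space of maps to $BG$ relative to the boundary. Hence the component of $\mathcal N$ containing $p$ is a classifying space of $\M_{g,1}(p)$. The limit in the statement is thus $H_1$ of a component of $\mathcal N_\infty$, which is $\pi_1(MTSO(2)\wedge BG_+)$.

Cap the boundary with a disk. The Pontrjagin--Thom map then sends the loop defined by $f$ to the class of $M_f$, with its vertical tangent bundle and its map to $BG$. The isomorphism of Lemma \ref{lem:thom} carries this class to $\beta(f)$. The choice of a framing of the base circle does not matter here, because $\Omega_1^U=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
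Let $r=1$ first. In case (1), $\beta$ is surjective by Propositions \ref{prop:upper} and \ref{prop:limit}. The order of its source is at most $|G||H_3(G)|$, which is the order of its target by \eqref{eq:ext}. So $\beta$ is bijective. Lemma \ref{lem:handles} provides three trivial handles when $g\ge d(G)+3$.

In cases (2)--(4), all $s_k$ are isomorphisms by Proposition \ref{prop:stable}. In case (5) this is \cite[Theorem C]{Put2} in degree one. So Proposition \ref{prop:limit} applies.

For $r=0$, consider
\[
H_1(\hM_{(g,1)}(p))\to H_1(\hM_{(g)}(p))\to\Omega_3^U(BG).
\]
The composite is bijective and the first map is onto. So both maps are isomorphisms. By Lemma \ref{lem:basic}(2), $H_1(\M_g(p))$ is the quotient by the classes of the central deck transformations. Their mapping tori are the bundles over $\Sigma_g\times S^1$ described in the theorem.

Finally, let $G$ be a nontrivial $2$-group with $d=d(G)$, and let $g=d+2$. Take standard generators $A_i,B_i$ of $\pi_1(\Sigma_g)$. Send $A_1,\dots,A_d$ to generators of $G$, and all the others to $1$. Since $G/\Phi(G)=(\Z/2)^d$, the group $\M_g(p)$ fixes the classes $B_1,\dots,B_d$ in $H_1(\Sigma_g;\Z/2)$. Let $R$ be their span. The action on $R^\perp/R$ gives a homomorphism
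\[
\M_g(p)\to\Sp(4;\Z/2)\cong\mathfrak S_6\xrightarrow{\operatorname{sign}}\Z/2.
\]
It is nonzero on the Dehn twist about $A_g$. Hence the lift of this twist supported near $p^{-1}(A_g)$ is nonzero in $H_1(\hM_{(g,r)}(p))$ for $r=0,1$. After one trivial handle is added, the twist is supported in a subsurface $\Sigma_{3,1}$ over which the cover is trivial. So it is killed by $s_1$, and hence by $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
For $G=\Z/n$, let $x$ generate $H^2(G)$. The group $U(G)$ has order $n^2$ and is generated by $1+x$ and $1+x^2$. These satisfy $(1+x^2)^n=1$ and $(1+x)^n=(1+x^2)^{\binom n2}$. Hence $U(\Z/n)\cong C(n)$.

In general, restriction $U(G)\to\prod_iU(\Z/n_i)$ is split surjective. Its kernel is that of $H^4(G)\to\prod_iH^4(\Z/n_i)$. The K\"unneth formula now gives the first isomorphism. The second follows from Proposition \ref{prop:upper}, since we have shown that equality holds there.

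Let $G=\Z/n$ again, and let $b$ generate the subgroup $H_1(G)$ in \eqref{eq:ext}. Then
\[
\Omega_3^U(BG)=\langle a,b\mid nb=0,\ na=cb\rangle
\]
for some $c$. Comparison with $C(n)$ shows that we may take $c=0$ for odd $n$, and $c=n/2$ for even $n$.

Since $H_2(G)=0$, we have $\Omega_2^U(BG)=\Omega_2^U$, and the class of $\Sigma_g\to BG$ is $(1-g)[\mathbf{CP}^1]$. The classes of the deck transformations therefore generate the subgroup $\langle(g-1)b\rangle$. Thus
\[
H_1(\M_g(p))=\langle a,b\mid mb=0,\ na=cb\rangle.
\]
If $n$ is even and $n/m$ is odd, then $c\equiv m/2$ modulo $m$. Otherwise $c\equiv0$ modulo $m$. This gives the last formula.
\end{proof}

We close with the level $L$ mapping class group. We use the notation $H$ and $B^k$ of Section \ref{sec:upper}. Sato asked whether the subgroup $B^0=\Z/2$ of $H_1(\I_{g,1})$ dies in $H_1(\M_{g,1}[L])$ for every even $L$. He proved this for $L=2$ \cite{Sato2}, and Putman proved it for $4\nmid L$ and $g\ge5$ \cite{Put1}. The answer is affirmative in general.

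\begin{proposition}\label{prop:level}
For $g\ge3$ and every even $L\ge2$, there is an exact sequence
\[
0\to(B^2/B^0)\oplus\Lambda^3(H/LH)\to H_1(\M_{g,1}[L])\to H_1(\Gamma_g[L])\to0.
\]
\end{proposition}

The last group is $(\Z/L)^{2g^2-g}\oplus(\Z/2L)^{2g}$ by \cite{Sato2}.

\begin{proof}
We use the exact sequence
\begin{equation}\label{eq:fivelevel}
H_2(\M_{g,1}[L])\to H_2(\Gamma_g[L])\to H_1(\I_{g,1})_{\Gamma_g[L]}\to H_1(\M_{g,1}[L])\to H_1(\Gamma_g[L])\to0.
\end{equation}
Any three elements of a symplectic basis can be named $v,y,z$ so that $y$ and $z$ are orthogonal to $v$. Choose $w$ with $w\cdot v=1$. Then $T_v^L[w,y,z]-[w,y,z]=L[v,y,z]$. So the coinvariants in \eqref{eq:fivelevel} are a quotient of
\[
H_1(\I_{g,1})\otimes\Z/L\cong B^2\oplus\Lambda^3(H/LH).
\]
Let $\mathcal K$ be the kernel of the map from this group to $H_1(\M_{g,1}[L])$. The Johnson homomorphism modulo $L$ extends to $\M_{g,1}[L]$, and the kernel of $B^2\to H_1(\M_{g,1}[2])$ is $B^0$ (see \cite{Sato2} and \cite[Section 1]{Put1}). Hence $\mathcal K\subset B^0$. To prove $\mathcal K=B^0$, it is enough to show that the first map of \eqref{eq:fivelevel} is not onto.

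Let $c\in H^2(\Gamma_g[L])$ be the class of the central extension $\tilde\Gamma$ of $\Gamma_g[L]$ by $\Z$ induced from the universal cover of $\Sp(2g;\mathbf R)$. By Deligne's theorem \cite{Del}, every finite index subgroup of $\tilde\Gamma$ contains $2\Z$. The group $H_1(\tilde\Gamma)$ is finitely generated, hence residually finite, so $2\Z$ dies in it. The exact sequence
\[
H_2(\Gamma_g[L])\xrightarrow{c}\Z\to H_1(\tilde\Gamma)
\]
shows that $c$ takes the value $2$.

On the other hand, a class in $H_2(\M_{g,1}[L])$ is represented by a $\Sigma_g$-bundle over a closed oriented surface with a trivialized disk subbundle. The signature of the total space is $\pm4$ times the value of $c$ \cite{Mey}. As $L$ is even, the monodromy preserves a spin structure, and the disk determines its lift to the spin bundle. So the total space is spin. By Rochlin's theorem the value of $c$ is divisible by $4$. Thus the first map of \eqref{eq:fivelevel} is not onto.
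\end{proof}

\end{document}
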